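\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Orb}{\mathcal{O}}

\begin{document}

\title[Continuous solutions of the Hamilton-Jacobi equation]{Curvature and continuous solutions of the Hamilton-Jacobi equation. Applications to nonholonomic Mechanics}
\author{Claude}
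\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamilton-Jacobi theorem of de Le\'on, Marrero and Mart\'{\i}n de Diego concerns smooth $1$-cocycles of a skew-symmetric algebroid. For fibrewise convex Hamiltonians, which include those of nonholonomic mechanical systems, we prove it for all continuous $1$-cocycles, with no modulus of continuity, under a rank condition on the curvature of the algebroid. On an arbitrary algebroid we prove it for $1$-cocycles with modulus of continuity $o(r^{1/3})$. The rank condition cannot be omitted: every nonintegrable mechanical system with a constraint distribution of rank two has continuous local solutions of the Hamilton-Jacobi equation whose image is not invariant. The condition turns out to be necessary and sufficient for distributions of rank two, for distributions of corank one and constant class, and for Carnot groups of step two.
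\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Hamiltonian $H$ on $T^*Q$, the equation
\begin{equation}\label{classical}
H\Big(q,\frac{\partial W}{\partial q}\Big)=\hbox{constant}
\end{equation}
makes sense as soon as $W$ is of class $C^1$, while the usual proof that $W$ produces trajectories differentiates it twice. If $H$ is convex in the momenta, the second derivative need not be assumed. Fathi \cite{Fa} proved that $C^1$ solutions of \eqref{classical} for a Tonelli Hamiltonian are $C^{1,1}$, so that the graph of $dW$ is invariant. In the other direction, Herman \cite{He} proved that continuous Lagrangian graphs invariant under a positive twist map are Lipschitz.

Nonholonomic systems have a Hamilton-Jacobi theory too \cite{IgLeMa,LeMaMa,OhBl}. In the formulation of de Le\'on, Marrero and Mart\'{\i}n de Diego \cite{LeMaMa}, the phase space is the dual $D^*$ of a skew-symmetric algebroid, and $dW$ is replaced by a smooth section $\alpha$ of $D^*$ with $d^D\alpha=0$. Their main result \cite[Theorem 4.1]{LeMaMa} says that $\alpha$ lifts the integral curves of the projected vector field to solutions of the Hamilton equations for $h$ if and only if $d^D(h\circ\alpha)=0$. It has been extended to sections that are not closed and to more general brackets and dynamics \cite{BaMaMaPa,CaGr,LeLaLoMa,LeMaVa,GrPa}. All these extensions differentiate the section.

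The purpose of this paper is to find out when the theorem survives for sections that are only continuous. The classical arguments do not answer this question. Nonholonomic trajectories do not minimize the action, and since $(d^D)^2\neq0$ a $1$-cocycle need not have a local primitive. The answer depends on the curvature
\[
R(X,Y)=[\rho X,\rho Y]-\rho\lcf X,Y\rcf ,
\]
where $\rho$ is the anchor and $\lcf\cdot,\cdot\rcf$ is the bracket of $D$. We say that $D$ satisfies condition (R) if the $2$-form $\xi\circ R$ has rank at least four for every nonzero covector $\xi$ of an orbit that annihilates the image of the anchor.

Our main result is Theorem \ref{main}. Let $h$ have positive definite Hessian along the fibres. If $D$ satisfies (R), the Hamilton-Jacobi theorem holds, in both directions, for every continuous $1$-cocycle, and the solutions are automatically H\"older continuous on the orbits, with every exponent less than one. On an arbitrary $D$, it holds for $1$-cocycles with modulus of continuity $o(r^{1/3})$. Condition (R) covers all Lie algebroids, all transitive skew-symmetric algebroids, contact constraints in dimension at least five, and generic germs of distributions of rank $n$ and corank at most $(n-2)(n-3)/2$.

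In view of the unconstrained case, one would like to remove (R) altogether. Theorem \ref{counter} shows that this is impossible: the continuous version fails for every mechanical system whose constraint distribution is nonintegrable of rank two. The two theorems together give necessary and sufficient conditions in three classes of distributions (Corollary \ref{classification}). They also show that, in step two, (R) is the weakest condition on the algebraic type of the curvature that implies the conclusion.

Section \ref{s2} introduces the curvature and continuous cocycles. The main theorem is proved in Section \ref{s3}, and the counterexamples are given in Section \ref{s4}. Section \ref{s5} deals with nonholonomic mechanical systems and discusses related work. Section \ref{s6} lists what remains open, and the Appendix contains the inductive step used in Section \ref{s4}.

\section{Skew-symmetric algebroids, curvature and continuous cocycles}\label{s2}

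A \emph{skew-symmetric algebroid} is a vector bundle $D\to Q$, of rank $n$, with a bundle map $\rho:D\to TQ$ and a skew-symmetric $\R$-bilinear bracket of sections such that $\lcf X,fY\rcf=f\lcf X,Y\rcf+\rho(X)(f)Y$. These data are smooth. In a chart of $Q$, with a local basis $\{X_i\}$ of $D$, we write
\[
\rho_i=\rho(X_i),\qquad \rho(q)y=y^i\rho_i(q)\quad(y\in\R^n),\qquad \lcf X_i,X_j\rcf=C_{ij}^lX_l .
\]
The almost differential $d^D$ is the derivation of degree one of $\Gamma(\Lambda D^*)$ given by
\[
(d^Df)_i=\rho_if,\qquad (d^D\alpha)_{ij}=\rho_i\alpha_j-\rho_j\alpha_i-C_{ij}^l\alpha_l .
\]
It acts on continuous sections in the sense of distributions. A \emph{continuous $1$-cocycle} is a continuous section $\alpha$ of $D^*$ with $d^D\alpha=0$.

The \emph{orbits} of $D$ are the orbits of the family of vector fields $\rho(\Gamma(D))$. By the orbit theorem \cite{Su}, each orbit $\Orb$ is a connected immersed submanifold to which these vector fields are tangent. Hence $D|_\Orb$ is a skew-symmetric algebroid over $\Orb$. A curve is \emph{admissible} if locally $\dot q=\rho(q)a(t)$ with $a$ continuous. This equation has unique solutions and can be solved inside an orbit, so an admissible curve is a $C^1$ curve of a single orbit.

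The curvature $R$ defined in the Introduction is a tensor with values in the tangent spaces to the orbits, and $(d^D)^2f=R(f)$ for every function $f$.

\begin{definition}
$D$ satisfies \emph{condition} {\rm (R)} if, for every orbit $\Orb$, every $q\in\Orb$ and every nonzero $\xi\in T_q^*\Orb$ vanishing on $\rho(D_q)$, the $2$-form $\xi\circ R\in\Lambda^2D_q^*$ has rank at least four.
\end{definition}

Equivalently, (R) consists of two requirements. First, $D$ has \emph{step at most two}, meaning that $T_q\Orb$ is spanned by $\rho(D_q)$ and the values of $R_q$. Second, none of the forms $\xi\circ R$ above has rank exactly two. It follows that (R) passes to open subsets of $Q$. The condition is empty when $\rho(D_q)=T_q\Orb$ for all $q$, as happens for Lie algebroids and for transitive algebroids.

For $0<\gamma<1$, we denote by $C^\gamma$ the class of locally $\gamma$-H\"older maps. We write $f\in\lip^\gamma$ if $|f(q)-f(q')|=o(|q-q'|^\gamma)$ uniformly on compact subsets of charts. The letter $\kappa$ denotes a smooth nonnegative function of integral one supported in the unit ball of a Euclidean space, and $f_\epsilon=f*\kappa_\epsilon$ is the usual mollification. Sections are mollified componentwise.

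\begin{lemma}\label{friedrichs}
Let $f$ be a continuous function and $\alpha$ a continuous $1$-cocycle.
\begin{enumerate}
\item $d^D\alpha_\epsilon\to0$ locally uniformly, and $\alpha|_\Orb$ is a $1$-cocycle of $D|_\Orb$ for every orbit $\Orb$.
\item If $d^Df$ is continuous, then $\frac{d}{dt}f(q(t))=d^Df(q(t))\cdot a(t)$ along admissible curves.
\item $d^Df=0$ if and only if $f$ is constant on each orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Friedrichs' commutator identity. For a smooth vector field $V$,
\[
\big(Vf_\epsilon-(Vf)_\epsilon\big)(q)=\int f(x)\big[(V(q)-V(x))\cdot\nabla\kappa_\epsilon(q-x)+\dv V(x)\,\kappa_\epsilon(q-x)\big]dx .
\]
The kernel is bounded in $L^1$ and has integral zero, as one sees by taking $f=1$. So the left side tends to zero locally uniformly. This gives $d^D\alpha_\epsilon\to0$, and we may restrict this limit to an orbit. In (ii) it gives $d^Df_\epsilon\to d^Df$, and we pass to the limit in the integrated chain rule. One implication of (iii) follows from (ii). Conversely, a function that is invariant under the flows of the $\rho_i$ satisfies $\rho_if=0$.
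\end{proof}

\section{Convex Hamiltonian systems and Hamilton-Jacobi equation}\label{s3}

\subsection{The Hamilton-Jacobi theorem for continuous sections}

Let $h:D^*\to\R$ be smooth. The Hamilton equations for the linear almost Poisson structure of $D^*$ are \cite{LeMaMa}
\begin{equation}\label{ham}
\dot q=\rho(q)h_p(q,p),\qquad \dot p_i=F_i(q,p):=-h_q\cdot\rho_i-C_{ij}^l\,p_l\,h_{p_j},
\end{equation}
where the subscripts $q$ and $p$ denote partial derivatives. We call $h$ \emph{convex} if $h_{pp}$ is positive definite everywhere. For a continuous section $\alpha$ of $D^*$ we put
\[
E=h\circ\alpha,\qquad v=h_p\circ\alpha .
\]
The projection to $Q$ of the Hamiltonian vector field along $\alpha$ is the continuous vector field $\rho(v)$. It has integral curves through every point by Peano's theorem, but a priori they are not unique.

\begin{theorem}\label{main}
Let $D$ be a skew-symmetric algebroid, $h$ a convex Hamiltonian and $\alpha$ a continuous $1$-cocycle. Assume that at least one of the following holds:
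\begin{itemize}
\item[(a)] $D$ satisfies condition {\rm (R)};
\item[(b)] the restriction of $\alpha$ to each orbit belongs to $\lip^{1/3}$.
\end{itemize}
Then the following conditions are equivalent:
\begin{enumerate}
\item For every integral curve $c$ of $\rho(v)$, the curve $\alpha\circ c$ solves the Hamilton equations.
\item $\alpha$ satisfies the Hamilton-Jacobi equation $d^D(h\circ\alpha)=0$.
\item $\alpha(Q)$ is invariant: every solution of the Hamilton equations that meets $\alpha(Q)$ is contained in it.
\end{enumerate}
In case {\rm (a)}, these conditions imply that $\alpha$ is of class $C^\gamma$ on each orbit, for all $\gamma<1$.
\end{theorem}

The proof rests on four propositions. In all of them $h$ is convex and $\alpha$ is a continuous $1$-cocycle. The formulas refer to a chart and a local basis.

\begin{proposition}\label{pA}
If $\alpha\in\lip^{1/3}$ and $E$ is constant, then {\rm (i)} holds.
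\end{proposition}

\begin{proposition}\label{pB}
Suppose that $\alpha(Q)$ is invariant and $\alpha\in\lip^\gamma$, with $0<\gamma<1$. Put $\gamma'=2\gamma/(1+\gamma)$. Then, locally uniformly in $q$,
\[
|\alpha(q+\rho(q)y)-\alpha(q)|=o(|y|^{\gamma'})\qquad(y\to0).
\]
\end{proposition}

\begin{proposition}\label{pC}
If $\alpha(Q)$ is invariant and $\alpha\in\lip^{1/3}$, then $d^DE=0$.
\end{proposition}

\begin{proposition}\label{pD}
Suppose that $Q$ is a single orbit and that {\rm (R)} holds. Let $0<\mu<1$.
\begin{itemize}
\item[(1)] If $|\alpha_i(\exp(s\rho_i)q)-\alpha_i(q)|\le C|s|^\mu$ for each $i$, locally uniformly, then $\alpha\in C^\mu$.
\item[(2)] If $E\in C^\mu$, then $\alpha\in C^{\mu/2}$.
\item[(3)] If $\alpha(Q)$ is invariant, then $E\in C^{1/4}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). The set of times at which a solution of \eqref{ham} lies in $\alpha(Q)$ is closed. It is also open, by Peano's theorem and uniqueness for \eqref{ham}. Thus (i) implies (iii).

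Integral curves of $\rho(v)$ and projections of solutions of \eqref{ham} are admissible. By Lemma \ref{friedrichs}, each of the three conditions can therefore be checked orbit by orbit. So we assume that $Q$ is a single orbit, and then (ii) says that $E$ is constant.

In case (b), Propositions \ref{pA} and \ref{pC} give (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(ii).

Consider case (a). If (ii) holds, Proposition \ref{pD}(2) gives $\alpha\in C^\gamma$ for all $\gamma<1/2$, and case (b) applies. If (iii) holds, parts (3) and (2) of that proposition give $\alpha\in C^{1/8}$. Now suppose that $\alpha\in\lip^\gamma$. We have $\exp(s\rho_i)q=q+s\rho_i(q)+O(s^2)$ and $2\gamma\ge\gamma'$, so Propositions \ref{pB} and \ref{pD}(1) give $\alpha\in C^{\gamma'}$. The supremum $\gamma_*\in(0,1]$ of the H\"older exponents of $\alpha$ thus satisfies $\gamma_*\ge2\gamma_*/(1+\gamma_*)$, that is, $\gamma_*=1$. This proves the last assertion, and case (b) applies again.
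\end{proof}

The four propositions are local. We work in a small coordinate ball, which we shrink when necessary, and all $O(\cdot)$ and $o(\cdot)$ terms are uniform there. We may modify $h$ away from the image of this ball under $\alpha$ so that $C^{-1}I\le h_{pp}\le CI$ for all $p$. To do so, glue $h$ to its quadratic Taylor polynomial with a cutoff of small radius. Let $L(q,a)=\max_p\,(p\cdot a-h(q,p))$. Then
\begin{equation}\label{fenchel}
p\cdot a\le L(q,a)+h(q,p).
\end{equation}
Equality holds when $a=h_p(q,p)$, and in that case $L_a=p$ and $L_q=-h_q$.

\subsection{H\"older sections of an arbitrary algebroid}

\begin{proof}[Proof of Proposition \ref{pA}]
Subtracting a constant from $h$, we assume $E=0$. Let $c$ be an integral curve of $\rho(v)$ and put $p=\alpha\circ c$, $a=v\circ c$. We must show that $\dot p=F(c,p)$.

For small $T>0$ let $\beta=\alpha_{T^3}$. Then
\begin{equation}\label{moll}
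\beta-\alpha=o(T),\qquad\nabla\beta=o(T^{-2}),\qquad d^D\beta=o(1),\qquad h\circ\beta=o(T^2).
\end{equation}
The first two estimates come from $\alpha\in\lip^{1/3}$ and the third from Lemma \ref{friedrichs}. For the last one, note that for $|x-q|\le T^3$
\[
0=h(x,\alpha(x))=h(q,\beta(q))+h_p(q,\beta(q))\cdot(\alpha(x)-\beta(q))+o(T^2),
\]
and that the linear term disappears on averaging in $x$.

Fix an interior time $t_0$ and $e\in\R^n$ with $|e|\le1$. For $0\le s\le1$ and $|t-t_0|\le T$ put
\[
b(t)=T^2\kappa\Big(\frac{t-t_0}{T}\Big)e,\qquad q(s,t)=c(t)+s\rho(c(t))b(t),\qquad A(s,t)=a(t)+s\dot b(t).
\]
Then $\partial_sq=\rho(q)b+O(T^4)$ and $\partial_tq=\rho(q)A+O(T^2)$. By \eqref{moll},
\begin{align*}
\partial_s(\beta(q)\cdot A)-\partial_t(\beta(q)\cdot b)&=b^iA^j(\rho_i\beta_j-\rho_j\beta_i)(q)+O(T^4)\,o(T^{-2})\\
&=C_{ij}^l(c)\,p_l\,b^ia^j+o(T^2).
\end{align*}
Integrating, and writing $q^1,A^1$ for the values at $s=1$, we get
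\begin{equation}\label{stokes}
\int\big(\beta(q^1)\cdot A^1-\beta(c)\cdot a\big)dt=\int C_{ij}^l(c)\,p_l\,b^ia^j\,dt+o(T^3).
\end{equation}
By \eqref{fenchel} and \eqref{moll}, $\beta(q^1)\cdot A^1\le L(q^1,A^1)+o(T^2)$. Expanding $h(c,\beta(c))$ at $p$ gives $a\cdot(\beta(c)-p)=o(T^2)$, so $\beta(c)\cdot a=L(c,a)+o(T^2)$. Finally,
\[
L(q^1,A^1)-L(c,a)\le p\cdot\dot b-h_q(c,p)\cdot\rho(c)b+C|e|^2T^2 .
\]
Substitution in \eqref{stokes} yields
\[
\int\big(p\cdot\dot b+F(c,p)\cdot b\big)dt\ge-C|e|^2T^3-o(T^3).
\]
The left side equals $T^3e\cdot(F^T-\dot p^T)(t_0)$, where $f^T(t_0)=T^{-1}\int f(t)\kappa((t-t_0)/T)dt$. Let $e$ range over the sphere of radius $\eta$. We obtain $|F^T-\dot p^T|\le C\eta+o(1)/\eta$, locally uniformly in $t_0$. Letting $T\to0$ and then $\eta\to0$ shows that $p$ is $C^1$ and that $\dot p=F(c,p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
Let $B$ be a small closed coordinate ball and $\chi(q)=\operatorname{dist}(q,\partial B)\le1$. Let $r_0>0$ be small, and fix $\eta>0$ and $\gamma''\in(\gamma',1)$. We claim that there is an integer $k\geq1$ such that, for all $\delta>0$, $q\in B$ and $|y|\le r_0$,
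\begin{equation}\label{gauge}
\chi(q)\,|\alpha(q+\rho(q)y)-\alpha(q)|\le\psi(|y|),\qquad\psi(r)=\delta r^\gamma+\eta r^{\gamma'}+kr^{\gamma''}.
\end{equation}
The proposition follows by letting $\delta\to0$, since $\eta$ is arbitrary.

\emph{Rescaling.} If the claim is false, then for each $k$ there is a $\delta$ for which the quotient of the two sides of \eqref{gauge} exceeds one somewhere. Since $\alpha\in\lip^\gamma$, this quotient attains its maximum at some $(q_k,y_k)$ with $y_k\ne0$. Put
\[
r=|y_k|,\qquad\Delta=|\alpha(q_k+\rho(q_k)y_k)-\alpha(q_k)|,\qquad\tau=r/\Delta .
\]
As $k\to\infty$ we have $r\to0$, because $kr^{\gamma''}$ is bounded, and hence $\Delta\to0$. From $\chi(q_k)\Delta\ge\eta r^{\gamma'}$ we obtain
\[
r=o(\tau),\qquad\tau=o(\chi(q_k)),\qquad(\tau r)^\gamma=r^{2\gamma}\Delta^{-\gamma}=O(\Delta).
\]
So a displacement of size $O(\tau r)$ changes $\alpha$ by $o(\Delta)$. By maximality, if $y=O(1)$, $q=q_k+O(\tau)$ and $q'=q+r\rho(q_k)y+O(\tau r)$, then
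\begin{equation}\label{equi}
|\alpha(q')-\alpha(q)|\le\Delta\big(2\max(|y|^\gamma,|y|^{\gamma''})+o(1)\big).
\end{equation}
Consequently a subsequence of
\[
u_k(y)=\Delta^{-1}\big(\alpha(q_k+r\rho(q_k)y)-\alpha(q_k)\big)
\]
converges locally uniformly to a continuous map $u:\R^n\to\R^n$ of sublinear growth. It is not constant, since $u_k(0)=0$ and $|u_k(y_k/r)|=1$. We may assume that $h_{pp}(q_k,\alpha(q_k))$ converges to a positive definite matrix $G$.

Let $\beta=\alpha_{r^2}$. Since $r^2=o(\tau r)$, we have $\beta-\alpha=o(\Delta)$ and $\nabla\beta=o(\Delta r^{-2})$. Replacing $\alpha$ by $\beta$ in $u_k$ does not change the limit. The curl of the resulting map is
\[
\tau\big(\rho_i\beta_j-\rho_j\beta_i+O(r|\nabla\beta|)\big)=O(\tau)+o(1).
\]
Therefore $u=\nabla\phi$, where $\phi\in C^1(\R^n)$ has subquadratic growth.

\emph{Two trajectories that almost meet.} There are $s\in\R$ and $y^1\ne y^2$ with
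\begin{equation}\label{cross}
y^1+sGu(y^1)=y^2+sGu(y^2).
\end{equation}
Indeed, otherwise each superlinear function $f_s(y)=\frac12y\cdot G^{-1}y+s\phi(y)$ has injective gradient. Then the minimum of $x\mapsto f_s(x)-\nabla f_s(y)\cdot x$ can only be attained at $x=y$, so $f_s$ is convex. Letting $s\to\pm\infty$, we find that $\phi$ is affine, which is false.

Consider the solutions $(q^j(t),p^j(t))$ of \eqref{ham} that start on $\alpha(Q)$ over the points $q_k+r\rho(q_k)y^j$, $j=1,2$. Put $\bar q=q^2-q^1$, $\bar p=p^2-p^1$ and $\bar u=u(y^2)-u(y^1)$. For $|t|\le|s|\tau$, Gronwall's inequality gives $(\bar q,\bar p)=O(\Delta)$. Then \eqref{ham} gives successively
\[
\bar p=\Delta(\bar u+o(1)),\qquad\bar q=O(r),\qquad\dot{\bar q}=\Delta\,\rho(q_k)(G\bar u+o(1))+O(r).
\]
By \eqref{cross}, $\bar q(s\tau)=r\rho(q_k)y+O(\tau r)$ with $y=o(1)$. Both solutions stay in $\alpha(Q)$, so \eqref{equi} gives $\bar p(s\tau)=o(\Delta)$. Thus $\bar u=0$, and \eqref{cross} forces $y^1=y^2$. This contradiction proves the claim.
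\end{proof}

\begin{proof}[Proof of Proposition \ref{pC}]
Proposition \ref{pB} with $\gamma=1/3$ gives
\begin{equation}\label{box}
\alpha(q+\rho(q)y+z)-\alpha(q)=o(T)\qquad\text{for }y=O(T^2),\ z=O(T^3).
\end{equation}
Define the smooth section $\beta(q)=\int_{\R^n}\alpha_{T^3}(q+T^2\rho(q)y)\kappa(y)dy$. Then $\beta-\alpha=o(T)$. Using $\nabla\alpha_{T^3}=o(T^{-2})$ and integrating by parts in $y$, we find
\[
\rho_i\beta(q)=-T^{-2}\int\big(\alpha_{T^3}(q+T^2\rho(q)y)-\alpha(q)\big)\partial_i\kappa(y)\,dy+o(1)=o(T^{-1}).
\]
Put $w=h_p\circ\beta$ and $V=w^j\rho_j$. Then $\rho_iw$ and $\dv V$ are $o(T^{-1})$. The chain rule gives
\begin{equation}\label{chain}
\rho_i(h\circ\beta)=V\beta_i-F_i\circ\beta+w^j(d^D\beta)_{ij}.
\end{equation}
We show that the right side tends to zero against any test function $\varphi$. In the last term, write $d^D\beta=d^D(\beta-\alpha)$ and move the derivatives onto $\varphi w^j$. The result is $o(T)\,o(T^{-1})$.

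To treat $V\beta$, let $(c,p)$ be the solution of \eqref{ham} starting at $\alpha(q)$, and let $\tilde c$ be the integral curve of $V$ starting at $q$. By invariance $p=\alpha\circ c$. Define
\[
y(t)=\int_0^t\big(w(\tilde c)-v(c)\big)dt',\qquad z=\tilde c-c-\rho(c)y .
\]
Then $\dot z=(\rho(\tilde c)-\rho(c))w(\tilde c)-(\frac{d}{dt}\rho(c))y=O(|y|+|z|)$. As long as $t\le T$ and $|y|\le T^2$, we therefore have $z=O(T^3)$. By \eqref{box}, this gives $\beta(\tilde c)=p+o(T)$ and $\dot y=o(T)$. For small $T$ these estimates thus persist on all of $[0,T]$, and
\[
\beta(\tilde c(t))=\beta(q)+tF(q,\alpha(q))+o(T),\qquad0\le t\le T .
\]
The smooth section $\tilde\beta(q)=T^{-1}\int_0^T\beta(\tilde c(t))dt$ satisfies $\tilde\beta-\beta=O(T)$ and
\[
V\tilde\beta=T^{-1}\big(\beta(\tilde c(T))-\beta(q)\big)=F\circ\alpha+o(1).
\]
Moreover, $\int\varphi\,V(\beta-\tilde\beta)=-\int(\beta-\tilde\beta)\dv(\varphi V)=O(T)\,o(T^{-1})$. So $V\beta-F\circ\beta\to0$ as a distribution. Since $h\circ\beta\to E$ uniformly, \eqref{chain} gives $\rho_iE=0$.
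\end{proof}

\subsection{Continuous sections under the curvature condition}

In this subsection $Q$ is a single orbit and (R) holds. We use the Zygmund spaces $C^s_*$, $s\in\R$, of distributions whose Littlewood-Paley blocks of frequency $2^j$ are $O(2^{-js})$, and we use them locally. The following facts can be found in \cite[Chapter 13, \S8]{Ta}. Bounded functions belong to $C^0_*$. For noninteger $s>0$, $C^s_*$ is the usual H\"older space. A properly supported classical pseudodifferential operator of order $j$ maps $C^s_*$ to $C^{s-j}_*$.

The next lemma provides a substitute for the primitive of $\alpha$. Put $\dv_D\alpha=\sum_i\rho_i\alpha_i$.

\begin{lemma}\label{split}
Locally, $\alpha=d^DS+\beta$, where the function $S$ and the section $\beta$ belong to $C^\gamma$ for all $\gamma<1$. If $\dv_D\alpha\in C_*^{\mu-1}$ with $0<\mu<1$, then $\alpha\in C^\mu$.
\end{lemma}

\begin{proof}
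For a covector $\xi$ put $\eta=\rho^*\xi$ and $\Omega=\xi\circ R$. Up to the factor $\sqrt{-1}$, the symbols of $d^D$ and $\dv_D$ are $\eta\wedge$ and the contraction $\iota_\eta$. The operator $(d^D)^2$ is a derivation which acts on functions as $R$. It is therefore of first order, with symbol $\Omega\wedge$.

If $\Omega\wedge p=0$ for some $p\ne0$ in $D_q^*$, then $\Omega$ is divisible by $p$ and has rank at most two. So, on the open conic set where $\operatorname{rank}\Omega\ge4$, the map $p\mapsto\Omega\wedge p$ has a smooth left inverse $\ell$, homogeneous of degree $-1$ in $\xi$. By (R), this set and the set $\{\eta\ne0\}$ cover $\{\xi\ne0\}$. Take a partition of unity $\chi_1+\chi_2=1$, homogeneous of degree zero, with $\chi_1$ supported in $\{\eta\ne0\}$ and $\chi_2$ supported in $\{\operatorname{rank}\Omega\ge4\}$. Then
\[
p=\chi_1|\eta|^{-2}\,\eta\,\iota_\eta p+\chi_1|\eta|^{-2}\,\iota_\eta(\eta\wedge p)+\chi_2\,\ell(\Omega\wedge p).
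\]
By the symbol calculus there are properly supported operators, $K_0$ of order $-2$ and $K_1,K_2,K_3$ of order $-1$, such that
\[
\mathrm{Id}=d^DK_0\dv_D+K_1d^D+K_2(d^D)^2+K_3 .
\]
Apply this identity to $\alpha$, and let $S$ and $\beta$ be the real parts of $K_0\dv_D\alpha$ and $K_3\alpha$. Both lie in $C^1_*$. If $\dv_D\alpha\in C_*^{\mu-1}$, then $S\in C_*^{1+\mu}$, and so $\alpha\in C^\mu$.
\end{proof}

By Lemma \ref{friedrichs}, along admissible curves we have
\begin{equation}\label{dS}
\frac{d}{dt}S(q(t))=(\alpha-\beta)(q(t))\cdot a(t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pD}(1)]
Fix $i$ and put $g=\epsilon^{-1}\int_0^\epsilon\alpha_i\circ\exp(s\rho_i)\,ds$. Then $\alpha_i-g=O(\epsilon^\mu)$ and $\rho_ig=O(\epsilon^{\mu-1})$. Hence, for every small $\epsilon$, we can write $\rho_i\alpha_i=f_0+\dv f_1$ with $f_0=O(\epsilon^{\mu-1})$ and $f_1=O(\epsilon^\mu)$. The same is true after multiplication by a cutoff. The Littlewood-Paley block of frequency $1/\epsilon$ is thus $O(\epsilon^{\mu-1})$. So $\dv_D\alpha\in C_*^{\mu-1}$, and Lemma \ref{split} applies.
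\end{proof}

\begin{proof}[Proof of Proposition \ref{pD}(2)]
Put $\tilde L(q,a)=L(q,a)+E(q)-\beta(q)\cdot a$. This function is smooth in $a$ and $\mu$-H\"older in $q$. By \eqref{fenchel} and \eqref{dS}, the increment of $S$ along an admissible curve is at most $\int\tilde L\,dt$, with equality for the integral curves of $\rho(v)$.

Fix $q$, an index $i$ and a small $r>0$, and put $T=r^{1-\mu/2}$. Let $c:[-T,0]\to Q$ be an integral curve of $\rho(v)$ with $c(0)=q$. Let $c^\pm$ be the admissible curves that start at $c(-T)$ with $a^\pm(t)=v(c(t))\pm(r/T)e_i$, where $e_i$ is the $i$-th basis vector of $\R^n$. Then
\[
c^\pm-c=O(r),\qquad c^\pm(0)=\exp(\pm r\rho_i)q+O(Tr).
\]
Add the inequalities for $c^+$ and $c^-$ and subtract twice the equality for $c$. The terms linear in $r/T$ cancel, and for every $\gamma<1$ we get
\[
S(\exp(r\rho_i)q)+S(\exp(-r\rho_i)q)-2S(q)\le C\big(r^2/T+Tr^\mu+(Tr)^\gamma\big).
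\]
For $\gamma=(2+\mu)/(4-\mu)$, each term on the right equals $r^{1+\mu/2}$. The opposite inequality is obtained in the same way, from an integral curve on $[0,T]$ that starts at $q$ and two admissible curves with the same final point.

A function of one variable whose second differences are $O(r^{1+\mu/2})$ has a $\mu/2$-H\"older derivative. By \eqref{dS}, $\alpha_i-\beta_i$ is therefore uniformly $\mu/2$-H\"older along the flow of $\rho_i$. So is $\alpha_i$, and part (1) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pD}(3)]
We use that $S,\beta\in C^\gamma$ with $\gamma=11/12$. The idea is to approximate $E$ by difference quotients of an inf-convolution of $S$. Fix a small $r_0>0$. For $x$ in a small ball and small $T>0$, define
\[
M(T,x)=\min_{|y|,|w|\le r_0}\Big\{S(x-\rho(x)y-w)+TL(x,y/T)-\beta(x)\cdot y+\frac{|w|^2}{2T^2}\Big\},
\]
where $y\in\R^n$ and $w\in\R^{\dim Q}$. Comparison with $(0,0)$ shows that the minimizers tend uniformly to zero with $T$. For any minimizer, put
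\[
q=x-\rho(x)y-w,\qquad a=y/T,\qquad\xi=w/T^2,\qquad P=L_a(x,a).
\]

\emph{Optimality conditions.} Varying $w$ alone gives
\[
S(q+w')-S(q)\ge\xi\cdot w'-|w'|^2/(2T^2)\qquad\text{for }|w'|\le r_0/2 .
\]
Choosing $w'$ of length $T^2$ in the direction of $\xi$, we get $|\xi|\le CT^{2\gamma-2}=CT^{-1/6}$. Letting $q+w'$ move along the flows of the $\rho_i$ and using \eqref{dS}, we get $\rho(q)^*\xi=\alpha(q)-\beta(q)$. Varying $(y,w)$ with $q$ fixed gives $P=\beta(x)+\rho(x)^*\xi$. Thus $P$ and $a$ are $O(T^{-1/6})$, so $x-q=O(T^{5/6})$, and
\[
P-\alpha(q)=\beta(x)-\beta(q)+(\rho(x)-\rho(q))^*\xi=O(T^{2/3}).
\]
In particular $a=v(q)+O(T^{2/3})$ is bounded, and $x=q+T\rho(q)v(q)+O(T^{5/3})$.

\emph{Use of invariance.} Let $(c,p)$ be the solution of \eqref{ham} starting at $\alpha(q)$. Then $c(T)=x+O(T^{5/3})$, and $\alpha(c(t))=p(t)=\alpha(q)+O(T)$ on $[0,T]$. Since $5\gamma/3>3/2$, formula \eqref{dS} gives
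\[
S(x)=S(c(T))+O(T^{3/2})=S(q)+T(P-\beta(x))\cdot a+O(T^{3/2}).
\]
As $L(x,a)=P\cdot a-h(x,P)$, it follows that
\begin{equation}\label{N}
N(T,x):=\frac{S(x)-M(T,x)}{T}=h(x,P)+O(T^{1/2}).
\end{equation}

The function $M$ is locally Lipschitz in $T>0$. Where it is differentiable, its derivative is that of the minimized expression at a minimizer:
\[
\partial_TM=-h(x,P)-T|\xi|^2=-h(x,P)+O(T^{2/3}).
\]
With \eqref{N}, this gives $\partial_TN=-(\partial_TM+N)/T=O(T^{-1/2})$ for almost every $T$. By \eqref{N} and the continuity of $\alpha$, $N(T,x)\to E(x)$ as $T\to0$. Hence $|N(T,x)-E(x)|\le CT^{1/2}$.

Finally, using a minimizer for $x$ as a competitor for $x'$, and conversely, we find $|M(T,x)-M(T,x')|\le C|x-x'|^\gamma$. Therefore
\[
|E(x)-E(x')|\le C\big(T^{1/2}+|x-x'|^\gamma/T\big).
\]
The choice $T=|x-x'|^{1/2}$ gives $E\in C^{1/4}$.
\end{proof}

\section{Algebroids of rank two and non-invariant solutions}\label{s4}

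We now show that Theorem \ref{main} is false if both (a) and (b) are dropped.

\begin{theorem}\label{counter}
Let $D$ be a skew-symmetric algebroid of rank two, $h$ a convex Hamiltonian and $p_0\in D^*_{q_0}$. Assume that $\rho_1$, $\rho_2$, $[\rho_1,\rho_2]$ are linearly independent at $q_0$ and that $h_p(p_0)\ne0$. Then, on some neighbourhood of $q_0$, there is a continuous $1$-cocycle $\alpha$ with $h\circ\alpha=h(p_0)$ whose image is not invariant. In particular, $\alpha$ satisfies {\rm (ii)} of Theorem \ref{main}, but neither {\rm (i)} nor {\rm (iii)}.
\end{theorem}

We first choose coordinates. Take $X_2(q_0)$ not parallel to $h_p(p_0)\in D_{q_0}$, and straighten $\rho_2$ to $\partial_y$. One of the other coordinates, $t$, has $\rho_1t\ne0$, and we rescale $X_1$ so that $\rho_1t=1$. By the independence hypothesis, a third coordinate $z$ has $\partial_y(\rho_1z)\ne0$. Take $\rho_1z$ as the new coordinate $y$, rescale $X_2$, and subtract a multiple of $X_2$ from $X_1$. We obtain coordinates $(t,y,z,\dots)$ with
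\begin{equation}\label{normal}
\rho_2=\partial_y,\qquad\rho_1t=1,\qquad\rho_1y=0,\qquad\rho_1z=y,\qquad t(q_0)=0 .
\end{equation}
The choice of $X_2$ gives $h_{p_1}(p_0)\ne0$. Changing the signs of $X_1$, $t$ and $z$ if necessary, we may assume that it is positive.

Near $p_0$, the level set $h=h(p_0)$ is then a graph $p_1=-H(q,p_2)$. Differentiating twice the identity $h(q,-H(q,u),u)=h(p_0)$ gives $H_{uu}>0$. Let $u_0$ be the second component of $p_0$. We extend $H$ from a neighbourhood of $u_0$ to all $u\in\R$ so that $2H_-\le H_{uu}\le2H_+$, with constants $H_\pm>0$. The section with components $(-H(q,u)-e,\,u)$ is a $1$-cocycle if and only if
\begin{equation}\label{sub}
\rho_1u+(\partial_y+C_{12}^1)\big(H(q,u)+e\big)-C_{12}^2u=0 .
\end{equation}

Let $K$ be a small compact flow box of $\rho_1$, swept out for $|t|\le t_0$ by a closed ball of $\{t=0\}$ centred at $q_0$. A \emph{subsolution} is a smooth solution $(u,e)$ of \eqref{sub} on $K$ such that $e=0$ for $t\le0$ and $e>0$ for $t>0$. The following proposition, proved in the Appendix, reduces the defect $e$ by a fixed factor.

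\begin{proposition}\label{step}
There are constants $\theta\in(0,1)$ and $C$, depending only on $H_\pm$, with the following property. Given a subsolution $(u,e)$ with $e\le\delta$, a time $t_*>0$ and $\sigma>0$, there is a subsolution $(u',e')$ such that
\[
e'\le\theta\delta,\qquad|u'-u|\le C\sqrt\delta,\qquad u'=u\ \text{ for }t\le0,\qquad|u'-u|\le\sigma\ \text{ for }t=t_* .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $\lambda_0>\sup|C_{12}^1|$. For $0\le\epsilon\le1$, let $e^\epsilon=\epsilon\exp(\lambda_0y-1/t)$ for $t>0$ and $e^\epsilon=0$ for $t\le0$. With $e=e^\epsilon$, equation \eqref{sub} is a quasilinear first order equation for which $\{t=0\}$ is noncharacteristic. If $K$ is small, the method of characteristics gives smooth solutions $u^\epsilon$ on $K$ that equal $u_0$ on $\{t=0\}$. They coincide for $t\le0$, and they stay as close to $u_0$ as we wish. The section $\bar\alpha=(-H(q,u^0),u^0)$ is a smooth solution of the Hamilton-Jacobi equation, so its image is invariant.

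Fix a small $\epsilon>0$. Since $(\partial_y+C_{12}^1)e^\epsilon>0$ for $t>0$, there are points $q_*$, arbitrarily close to $q_0$, with $t_*=t(q_*)>0$ and $u^\epsilon(q_*)\ne u^0(q_*)$. Along solutions of \eqref{ham} near $p_0$ we have $\dot t=h_{p_1}>0$. So we can choose $q_*$ such that the solution through $\bar\alpha(q_*)$, followed backwards, reaches $\{t=0\}$ inside the interior of $K$.

Apply Proposition \ref{step} repeatedly, starting from $(u^\epsilon,e^\epsilon)$, with values of $\sigma$ whose sum is less than $|u^\epsilon(q_*)-u^0(q_*)|$. The defects tend to zero geometrically, and the first components converge uniformly to a continuous function $u$. It satisfies
\[
u=u^0\ \text{ for }t\le0,\qquad u(q_*)\ne u^0(q_*),\qquad u-u^\epsilon=O(\sqrt\epsilon).
\]
The section $\alpha=(-H(q,u),u)$ is a uniform limit of $1$-cocycles, hence a $1$-cocycle. For small $\epsilon$, the values of $u$ lie in the range where $H$ was not modified, so $h\circ\alpha=h(p_0)$. The solution of \eqref{ham} through $\bar\alpha(q_*)$ lies in the image of $\alpha$ when $t=0$, but not when $t=t_*$.
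\end{proof}

\section{Applications to nonholonomic Mechanics}\label{s5}

\subsection{Mechanical systems with linear constraints}

Let $A\to Q$ be a Lie algebroid with a bundle metric, $V$ a potential on $Q$, and $D\subset A$ a constraint subbundle with orthogonal projector $P:A\to D$. The bracket $P\lcf\cdot,\cdot\rcf_A$ and the anchor $\rho_A|_D$ make $D$ a skew-symmetric algebroid. The metric identifies the Lagrange-D'Alembert equations with the Hamilton equations for $h=\frac12\|p\|^2+V$ on $D^*$ \cite[Section 5.2]{LeMaMa}. This Hamiltonian is convex, and $v=\alpha^\sharp$ is the section of $D$ dual to $\alpha$. Theorem \ref{main} and Lemma \ref{friedrichs} give the following result.

\begin{corollary}\label{mech}
Let $\alpha$ be a continuous $1$-cocycle of $D$. Assume that $D$ satisfies {\rm (R)} or that $\alpha\in\lip^{1/3}$. Then the following conditions are equivalent:
\begin{enumerate}
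\item For every integral curve $c$ of $\rho(\alpha^\sharp)$, the curve $\alpha^\sharp\circ c$ solves the Lagrange-D'Alembert equations.
\item The function $\frac12\|\alpha\|^2+V$ is constant on each orbit of $D$.
\end{enumerate}
\end{corollary}

\subsection{The particular case $A=TQ$}

Here $D$ is a distribution. For a $1$-form $\xi$ that annihilates $D$ we have $\xi\circ R=-d\xi|_D$, so (R) does not depend on the metric. We say that $D$ has the \emph{continuous Hamilton-Jacobi property} if conditions (i) and (ii) of Corollary \ref{mech} are equivalent for every open set $U\subset Q$, every metric and potential on $U$, and every continuous $1$-cocycle on $U$.

\begin{corollary}\label{classification}
\begin{enumerate}
\item A distribution of rank two has the continuous Hamilton-Jacobi property if and only if it is integrable.
\item Let $D=\ker\vartheta$, where $\vartheta$ is a nowhere vanishing $1$-form and $d\vartheta|_D$ has constant rank. Then $D$ has the property if and only if this rank is not two.
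\item Let $\mathfrak g=\mathfrak v\oplus\mathfrak z$ be a Lie algebra with $[\mathfrak v,\mathfrak v]=\mathfrak z$ central, and let $D$ be the left-invariant distribution defined by $\mathfrak v$ on the simply connected group. Then $D$ has the property if and only if there is no $\xi\in\mathfrak z^*$ for which $\xi([\cdot,\cdot])|_{\mathfrak v}$ has rank two.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the stated condition is (R), so it is sufficient by Corollary \ref{mech}. Necessity in (i) is Theorem \ref{counter}.

Suppose that the condition fails in (ii) or (iii). We claim that, locally, there are a metric, an orthonormal basis $\{X_i\}$ of $D$ and a submersion $\pi$ to $\R^3$ such that all the brackets $[X_i,X_j]$ are orthogonal to $D$ and
\[
\pi_*X_1=\partial_t+y\partial_z,\qquad\pi_*X_2=\partial_y,\qquad\pi_*X_i=0\quad(i\ge3).
\]
In (ii), the Pfaff-Darboux theorem gives coordinates $(t,y,z,w)$ with $D=\ker(dz-y\,dt)$. We take the metric $dt^2+dy^2+(dz-y\,dt)^2+|dw|^2$ and let $\pi$ forget $w$. In (iii), let $\mathfrak k\subset\mathfrak v$ be the kernel of the form of rank two. Then $\mathfrak k\oplus\ker\xi$ is an ideal, and the quotient is the Heisenberg algebra. We let $\pi$ be the quotient map of groups. We complete a basis $X_3,\dots,X_n$ of $\mathfrak k$ to a basis of $\mathfrak v$, and take a left-invariant metric for which this basis is orthonormal and $\mathfrak v\perp\mathfrak z$. Suitable coordinates on the Heisenberg group give the claim.

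Take $V=0$. Then $C_{ij}^l=0$, and the Hamilton equations are $\dot q=\sum p_iX_i$, $\dot p=0$. Apply Theorem \ref{counter} to the algebroid on $\R^3$ with anchors $\partial_t+y\partial_z$, $\partial_y$, vanishing structure functions and $h=\frac12|p|^2$. It provides a continuous solution $(\alpha_1,\alpha_2)$ with non-invariant image. The section $(\alpha_1\circ\pi,\alpha_2\circ\pi,0,\dots,0)$ is then a continuous $1$-cocycle of constant norm. Its image is not invariant, since trajectories with $p_3=\dots=p_n=0$ project to trajectories.
\end{proof}

\begin{remark}
The algebraic type of the curvature of a distribution of step two at a point is a surjective map $\Lambda^2\mathfrak v\to\mathfrak z$. Each such map occurs in Corollary \ref{classification}(iii). So, in step two, no weaker condition on this type can replace (R).

The condition is often satisfied. In $\Lambda^2(\R^n)^*$, the forms of rank at most two make up a closed cone of dimension $2n-3$. A generic subspace of dimension $k$ meets it only at the origin when $k+2n-3\le n(n-1)/2$. Hence (R) holds for generic germs of distributions of rank $n$ and corank $k\le(n-2)(n-3)/2$.
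\end{remark}

\noindent\emph{Two explicit examples.} The two nonholonomic systems studied in \cite[Section 5]{LeMaMa} behave in opposite ways. The reduced snakeboard is an algebroid of rank three over the angles $(\psi,\phi)$, with surjective anchor. It satisfies (R), so every continuous solution of its Hamilton-Jacobi equation produces motions. The two-wheeled carriage has a nonintegrable constraint distribution of rank two. At every positive energy, it has continuous local solutions whose image is not invariant.

\begin{remark}\textbf{Related work and methods.}
For $D=TQ$, Theorem \ref{main} adds nothing to the classical theory, which even gives Lipschitz regularity \cite{Fa,He}. Continuous solutions in two dimensions are treated along characteristics by Dafermos \cite{Da} and by Cheng, Hwang and Yang \cite{ChHwYa}. The weak KAM theory of S\'anchez Morgado \cite{Sa} concerns the variational dynamics on a distribution, which differs from the nonholonomic one. For smooth sections, the theorem of \cite{LeMaMa} needs no convexity, and identity \eqref{chain} is the computation behind its extension in \cite{BaMaMaPa}.

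Several ideas in our proofs come from elsewhere. Comparison with calibrated curves, used in Propositions \ref{pA} and \ref{pD}(2), is the method of \cite{Fa}. The quadratic estimate in \eqref{moll} is that of Constantin, E and Titi \cite{CoETi}. Obtaining regularity from the non-crossing of trajectories goes back to Birkhoff and Herman \cite{He}. The proof of Proposition \ref{pD}(3) was suggested by comparison with cones \cite{CrEvGa}. The different behaviour of contact manifolds of dimension three and of higher dimension is familiar from Rumin's complex \cite{Ru}. Section \ref{s4} follows the convex integration scheme of Nash \cite{Na} and of De Lellis and Sz\'ekelyhidi \cite{DeSz}.
\end{remark}

\section{Conclusions and Future Work}\label{s6}

For convex Hamiltonians, the Hamilton-Jacobi theorem extends to all continuous sections under condition (R), and to sections with modulus $o(r^{1/3})$ on every algebroid. Curvature of rank two is a real obstruction to the continuous version.

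Two questions are not settled here. First, we do not claim that the exponent $1/3$ is optimal, and the solutions of Theorem \ref{counter} are only shown to be continuous. Second, we have proved that (R) is necessary only in the classes of Corollary \ref{classification}. In particular, we do not know whether distributions of step at least three with no curvature form of rank two have the continuous Hamilton-Jacobi property.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

We prove Proposition \ref{step}. Let $\mathcal C=[-\frac12,\frac12]\times\R/2\pi\mathbb Z$, with coordinates $(\tau,\zeta)$. The construction is based on a pair of functions of mean zero on $\mathcal C$.

\medskip
\noindent\textbf{Lemma A.} \emph{There are smooth functions $W^0,G^0$ on $\mathcal C$, both of mean zero, and a constant $m_0>0$ such that}
\[
W^0_\tau=\tau G^0_\zeta,\qquad G^0\le-m_0\ \text{ on }\{W^0=0\},\qquad(W^0,G^0)=(0,-m_0)\ \text{ for }|\tau|\ge\tfrac14 .
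\]

\begin{proof}
Let $\phi(s)$ be smooth and nonincreasing, equal to $1$ for $s\le1/64$ and to $0$ for $s\ge1/32$. Let $a(s)$ be smooth and nondecreasing, with $a(0)=0$ and $a=1/4$ for $s\ge s_0$, where $0<s_0<1/64$. Put
\[
\Phi(s,\zeta)=\phi(s)\big(2+\sin\zeta+a(s)\cos^2\zeta\big),\qquad s\geq0 .
\]
The derivative $\Phi_\zeta=\phi\cos\zeta\,(1-2a\sin\zeta)$ vanishes only where $\phi\cos\zeta=0$. At such points $\Phi_s=\phi'\,(2+\sin\zeta+a\cos^2\zeta)\le0$. The mean of $\Phi_s(\tau^2/2,\zeta)$ over $\mathcal C$ is
\[
m_0=2\int_0^\infty\Big(\frac{\phi a'}{2}+\phi'\Big(2+\frac a2\Big)\Big)\frac{ds}{\sqrt{2s}}\ \ge\ \frac1{4\sqrt{2s_0}}-\frac{17}{4}\sqrt{32},
\]
which is positive for small $s_0$. Take $W^0=\Phi_\zeta(\tau^2/2,\zeta)$ and $G^0=\Phi_s(\tau^2/2,\zeta)-m_0$.
\end{proof}

By compactness, there is $\Lambda>0$ such that
\begin{equation}\label{gain}
G^0-H_-(\Lambda W^0)^2\le-m_0/2\qquad\text{on }\mathcal C .
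\end{equation}

\begin{proof}[Proof of Proposition \ref{step}]
If $e<\delta/4$ on $K$, take $(u',e')=(u,e)$. Otherwise, let $t_1>0$ be the minimum of $t$ on $\{e\ge\delta/4\}$.

Put $\nu(q)=H_u(q,u(q))$ and $X=\rho_1+\nu\partial_y$. The almost differential of the section $(-\nu w-g,\,w)$ has the single component
\[
\mathcal D(w,g)=Xw+\partial_yg+(\partial_y\nu+C_{12}^1\nu-C_{12}^2)w+C_{12}^1g .
\]
We look for an oscillating pair $(w,g)$ that almost solves $\mathcal D(w,g)=0$.

\emph{The phases.} Let $A=\sqrt{\epsilon_0\delta}$ and $\mu=\Lambda/A$, where $\epsilon_0>0$ will depend only on $H_\pm$. Let $\lambda$ be large, with $\lambda t_*\in\frac12+\mathbb Z$. On each slab $|t-j/\lambda|\le1/(2\lambda)$, $j\in\mathbb Z$, put
\[
s=t-j/\lambda,\qquad\tau=\lambda s,\qquad\zeta=\mu\lambda^2\big(z-ys+\tfrac12\nu s^2\big).
\]
By \eqref{normal},
\begin{equation}\label{phases}
X\tau=\lambda,\qquad\partial_y\tau=0,\qquad X\zeta=\tfrac12\mu\tau^2X\nu,\qquad\partial_y\zeta=-\mu\lambda\tau+\tfrac12\mu\tau^2\partial_y\nu .
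\end{equation}
The term $-\mu\lambda\tau$ is where nonintegrability is used.

A \emph{profile} is a smooth function $f(q,\tau,\zeta)$ on $K\times\mathcal C$ that is independent of $\zeta$ near $\tau=\pm\frac12$ and extends to a smooth $1$-periodic function of $\tau$. Substituting the phases in a profile gives a smooth function $[f]$ on $K$, bounded independently of $\lambda$. For profiles $W$ and $G$, \eqref{phases} gives
\begin{equation}\label{expand}
\mathcal D([W],[G])=\lambda[W_\tau-\mu\tau G_\zeta]+[\mathcal D_1(W,G)].
\end{equation}
Here $\mathcal D_1(W,G)$ is the profile
\[
\mathcal D_1(W,G)=\mathcal D_q(W,G)+\tfrac12\mu\tau^2\big((X\nu)W_\zeta+(\partial_y\nu)G_\zeta\big),
\]
and $\mathcal D_q$ is $\mathcal D$ acting on the variable $q$.

\emph{The main term and its corrector.} Let $\chi:K\to[0,1]$ be smooth, equal to $0$ where $e\le\delta/4$ and to $1$ where $e\ge\delta/2$. Put
\[
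W=A\Lambda\chi W^0,\qquad G=A^2\chi G^0 .
\]
Then $W_\tau=\mu\tau G_\zeta$. For each $q$, the profile $f=-\mathcal D_1(W,G)$ has mean zero on $\mathcal C$. Write $f=\bar f+\tilde f$, where $\bar f$ is the mean of $f$ in $\zeta$, so that $\tilde f$ is supported in $|\tau|\le\frac14$. Let $\omega(\tau)$ be a cutoff equal to $1$ for $|\tau|\le\frac14$ and to $0$ near $\pm\frac12$. Define
\[
W^1=\int_0^\tau\bar f\,d\tau'+\omega(\tau)\int_0^\tau\tilde f\,d\tau',\qquad
G^1=\frac{\omega'(\tau)}{\mu\tau}\,\partial_\zeta^{-1}\int_0^\tau\tilde f\,d\tau',
\]
where $\partial_\zeta^{-1}$ is the periodic primitive of mean zero. These are profiles, because $\bar f$ has mean zero in $\tau$ and $\omega'$ vanishes near $\tau=0$. They satisfy $W^1_\tau-\mu\tau G^1_\zeta=f$. With
\[
w=[W]+\lambda^{-1}[W^1],\qquad g=[G]+\lambda^{-1}[G^1],
\]
formula \eqref{expand} gives $\mathcal D(w,g)=\lambda^{-1}[\mathcal D_1(W^1,G^1)]=O(\lambda^{-1})$ uniformly. Here and below, $O(\lambda^{-1})$ may depend on all the data except $\lambda$.

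The functions $w$ and $g$ vanish for $t\le t_1$. Solve the linear equation
\[
\rho_1w_2-C_{12}^2w_2=-\mathcal D(w,g),\qquad w_2|_{t=0}=0,
\]
along the flow of $\rho_1$. Then $w_2$ is smooth, vanishes for $t\le t_1$, and is $O(\lambda^{-1})$. The section $(-\nu w-g,\,w+w_2)$ is an exact solution of the cocycle equation. Adding it to $(-H(q,u)-e,\,u)$, we obtain a solution $(u',e')$ of \eqref{sub}. It equals $(u,e)$ for $t\le t_1$, and
\begin{align*}
u'&=u+[W]+O(\lambda^{-1}),\\
e'&=e+[G]-\big(H(q,u+[W])-H(q,u)-\nu[W]\big)+O(\lambda^{-1}).
\end{align*}

\emph{The estimates.} The expression in parentheses lies between $H_-[W]^2$ and $H_+[W]^2$. Choose $\epsilon_0$ so small that $|G|+H_+W^2\le\delta/10$. For large $\lambda$ we then have $|e'-e|\le\delta/8$. Where $e\le\delta/2$, this gives $e'\le5\delta/8$. Where $e\ge\delta/2$, \eqref{gain} gives $e'\le(1-m_0\epsilon_0/4)\delta$ for large $\lambda$. So we take $\theta=\max(5/8,\,1-m_0\epsilon_0/4)$.

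Next we check that $e'>0$ for $t\ge t_1$. Where $e\ge\delta/4$ we have $e'\ge\delta/8$. Elsewhere $e'=e+O(\lambda^{-1})$, and $e$ has a positive minimum on $K\cap\{t\ge t_1\}$. Thus $(u',e')$ is a subsolution for large $\lambda$.

Finally, $|u'-u|\le C\sqrt\delta$ for large $\lambda$. On $\{t=t_*\}$ we have $\tau=\pm\frac12$, so $[W]=0$ and $u'-u=O(\lambda^{-1})$ there.
\end{proof}

\end{document}
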